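\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\DeclareMathOperator{\ran}{ran}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\bh}{B(\cH)}
\newcommand{\tn}{\cT(\cN)}
\newcommand{\tnn}{\cT(\NN)}
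\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\title{On the primitivity of the diagonal ideals of nest algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of Orr's theorem that, under the
  Continuum Hypothesis, the diagonal ideals of a nest algebra are primitive.
  The proof uses only the weaker hypothesis $\fd=\aleph_1$. By a separate
  argument we show that some such hypothesis is needed: it is consistent that
  the only primitive diagonal ideals are those which come from atoms. Lance's
  question on the primitivity of these ideals is therefore independent of ZFC.
\end{abstract}

\maketitle

\section{Introduction}

The Jacobson radical of an algebra is defined as the intersection of its
primitive ideals, but for a non-selfadjoint operator algebra it can be much
easier to find the radical than to find those ideals. Nest algebras illustrate
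the point. Ringrose \cite{Ringrose} computed the radical of a nest algebra as
the intersection of a concrete family, the diagonal ideals, each consisting of
the operators which vanish asymptotically on one side of a point of the nest.
Are these ideals themselves primitive? The question was raised by Lance
\cite{Lance}, appears again in Davidson's book \cite{Davidson}, and was
answered affirmatively by Orr \cite[Theorem 3.7]{OrrPrim} under the Continuum
Hypothesis. His is the only earlier proof we know of.

Orr runs through the operators $X$ outside a diagonal ideal by transfinite
recursion, choosing $A$ and $B$ at each stage so that the operators $I-AXB$
generate a proper left ideal. He first puts $X$ in block diagonal form, using a
selection lemma from \cite{OrrStable} and estimates for the distance to the
operators of bounded rank. He then maintains a condition called Type-S, which
records a sequence of approximate null vectors for the operators and their
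adjoints. This takes a delicate induction at successor stages and a diagonal
argument at limit stages. Finally, two of Ringrose's results are used to
identify the primitive ideal obtained.

Our aim is to give a proof which needs none of this apparatus. We keep Orr's
plan of a recursion of length $\omega_1$, his device of interlacing rank-one
operators to make a shift, and his observation that a shift nearly fixes a
long sum of basis vectors. There are two main changes. First, we build the left
ideal in $\bh$ rather than in the nest algebra, and maintain nothing except that
it is proper. Since $\bh$ is selfadjoint, properness by itself supplies
approximate null vectors when they are wanted. The successor step becomes a
single telescoping sum and the limit step disappears. Second, we factor a shift
through $X$ only up to an error of norm less than one. This is enough for a
Neumann series, and it can be arranged by passing to a subsequence. It also
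works for every shift whose basis vectors are far enough apart, so the
recursion can run over rates of growth without ever looking at $X$. As a result
the Continuum Hypothesis can be weakened to $\fd=\aleph_1$.

After fixing notation in Section~\ref{prelim-sect}, we give the whole proof in
Section~\ref{primitive-sect}. One might hope to simplify it further by removing
the set theory. Section~\ref{not-primitive-sect}, which is not needed for the
proof, shows that this cannot be done.

\section{Preliminaries}\label{prelim-sect}

As in \cite{OrrPrim}, $\cH$ is a separable complex Hilbert space. A \emph{nest}
$\cN$ is a strongly closed chain of projections on $\cH$ which includes $0$ and
$I$, and its \emph{nest algebra} is
\[
  \tn := \{X\in\bh : M^\perp XM=0 \text{ for all } M\in\cN\}.
\]
We write $ef^*$ for the operator $x\mapsto\ip{x,f}e$. It lies in $\tn$ whenever
$e\in\ran M$ and $f\in\ran M^\perp$ for some $M\in\cN$. If $(e_n)$ and $(f_n)$
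are bounded orthogonal sequences then $\sum_n e_nf_n^*$ converges strongly, and
so lies in $\tn$ if its terms do.

\begin{definition}
The \emph{diagonal ideals} of $\tn$ are the sets
\begin{align*}
  \cI_N^- &:= \{X\in\tn : \inf_{M<N}\|(N-M)X(N-M)\|=0\} \qquad (N>0),\\
  \cI_N^+ &:= \{X\in\tn : \inf_{M>N}\|(M-N)X(M-N)\|=0\} \qquad (N<I),
\end{align*}
where $M$ and $N$ belong to $\cN$.
\end{definition}

These are two-sided ideals because compression to a difference of two nest
projections is multiplicative on $\tn$. If $N$ has an immediate predecessor $M$
then $\cI_N^-$ is the kernel of the compression to the \emph{atom} $N-M$. This
compression maps $\tn$ onto $B(\ran(N-M))$, so it is irreducible and $\cI_N^-$
is primitive. The same goes for $\cI_N^+$ when $N$ has an immediate successor.
We call the remaining diagonal ideals \emph{limit ideals}.

\begin{example}\label{tnn-example}
Let $\tnn$ be the algebra of upper triangular operators on $\ell^2(\NN)$. Its
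only limit ideal is $\cI_I^-$, which consists of the compact operators in
$\tnn$.
\end{example}

From now on $\cI=\cI_N^\pm$ denotes a limit ideal. By separability there is a
strictly monotone sequence $N_k$ in $\cN$ converging strongly to $N$, from below
if $\cI=\cI_N^-$ and from above if $\cI=\cI_N^+$. Let $E_k$ be $N-N_k$ in the
first case and $N_k-N$ in the second. In both cases the projections $E_k$
decrease strictly and strongly to $0$, and
\[
  \cI=\{X\in\tn : \inf_k\|E_kXE_k\|=0\}.
\]
In particular each $E_k^\perp$ is in $\cI$. For $j<k$ put
$\cH[j,k):=\ran(E_j-E_k)$, and note that $\bigcup_{k>j}\cH[j,k)$ is dense in
$\ran E_j$. Write $e\prec f$ if $e\in\cH[i,j)$ and $f\in\cH[j,k)$ for some
$i<j<k$. The projection $N_j$ separates such a pair, and so
\begin{equation}\label{rank-one-equ}
  e\prec f \quad\Longrightarrow\quad
  \begin{cases}
    ef^*\in\tn & \text{if } \cI=\cI_N^-,\\
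    fe^*\in\tn & \text{if } \cI=\cI_N^+.
  \end{cases}
\end{equation}

Lastly, the \emph{dominating number} $\fd$ is the least size of a family of
functions $\NN\to\NN$ such that every function $\NN\to\NN$ lies pointwise below
some member of the family. (Eventual domination gives the same cardinal.) Since
$\aleph_1\le\fd\le2^{\aleph_0}$, the Continuum Hypothesis implies
$\fd=\aleph_1$. The converse fails, for instance in the random real model; see
\cite{BlassHandbook}.

\section{The diagonal ideals are primitive if $\fd=\aleph_1$}
\label{primitive-sect}

In this section we prove Orr's theorem, as Theorem~\ref{main-thm}. The only
algebra required is the following; see \cite[Chapter III]{BonsallDuncan}.

\begin{remark}\label{algebra-remark}
An ideal of $\tn$ is \emph{primitive} if it is the annihilator of a simple left
module. If $\cL$ is a maximal left ideal, then the largest two-sided ideal
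inside $\cL$ is primitive, being the annihilator of $\tn/\cL$. A proper left
ideal has no invertible elements, so it cannot contain $I-Z$ when $Z\in\tn$ has
spectral radius less than $1$.
\end{remark}

Let $\cG$ be the set of functions $g:\NN\to\NN$ with $g(k)>k$ for all $k$.

\begin{definition}\label{shift-def}
Given unit vectors $u_1\prec u_2\prec\cdots$, the \emph{shift along $(u_n)$} is
\[
  V:=\sum_{n=1}^\infty a_nb_n^*,
  \quad\text{where}\quad
  (a_n,b_n):=
  \begin{cases}
    (u_n,u_{n+1}) & \text{if } \cI=\cI_N^-,\\
    (u_{n+1},u_n) & \text{if } \cI=\cI_N^+.
  \end{cases}
\]
For $g\in\cG$, call $V$ a \emph{$g$-shift} if there are $k_0,k_1,\ldots\in\NN$
such that $g(k_{n-1})<k_n$ and $u_n\in\cH[g(k_{n-1}),k_n)$ for all $n\ge1$.
\end{definition}

Shifts belong to $\tn$ by \eqref{rank-one-equ}, and if $g\le g'$ in $\cG$ then
every $g'$-shift is a $g$-shift. Our first lemma says that all sufficiently
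spread out shifts nearly factor through a given operator outside $\cI$.

\begin{lemma}\label{factor-lemma}
For each $X\in\tn\setminus\cI$ there is a $g\in\cG$ such that every $g$-shift
$V$ satisfies $\|V-AXB\|<1$ for some $A,B\in\tn$.
\end{lemma}

\begin{proof}
Scale $X$ so that $\|E_kXE_k\|>1$ for all $k$. For each $k$ we can then pick
$x_k,y_k\in\bigcup_{l>k}\cH[k,l)$, of norm at most $1$, with $\ip{Xx_k,y_k}=1$.
Both sequences tend weakly to $0$, since $E_k\to0$ strongly. So after passing to
a subsequence of the pairs $(x_k,y_k)$ we have
\[
  |\ip{Xx_j,y_k}|<2^{-j-k}\qquad(j\ne k).
\]
The $k$th pair still lies in $\ran E_k$, so there is a $g(k)>k$ with
$x_k,y_k\in\cH[k,g(k))$. This defines $g$.

Let $V$ be a $g$-shift, with the notation of Definition~\ref{shift-def}. Then
$u_n\prec x_{k_n}\prec u_{n+1}$ and $u_n\prec y_{k_n}\prec u_{n+1}$. Hence the
sequences $(x_{k_n})$ and $(y_{k_n})$ are orthogonal and, by
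\eqref{rank-one-equ},
\[
  A:=\sum_{n=1}^\infty a_ny_{k_n}^*
  \qquad\text{and}\qquad
  B:=\sum_{n=1}^\infty x_{k_n}b_n^*
\]
belong to $\tn$. Finally $AXB-V=\sum_{m\ne n}\ip{Xx_{k_n},y_{k_m}}\,a_mb_n^*$,
which has norm at most $\sum_{j\ne k}2^{-j-k}<1$.
\end{proof}

The second lemma is the step of the recursion. It concerns left ideals of
$\bh$, not of $\tn$.

\begin{lemma}\label{extend-lemma}
Let $\cJ$ be a countably generated proper left ideal of $\bh$ containing every
$E_k^\perp$, and let $g\in\cG$. Then there is a $g$-shift $V$ such that $\cJ$
and $I-V$ lie in a common proper left ideal of $\bh$.
\end{lemma}

\begin{proof}
Let $Y_1,Y_2,\ldots$ generate $\cJ$, and put $k_0:=1$. Given $k_{n-1}$, write
$E:=E_{g(k_{n-1})}$. The positive operator $E^\perp+\sum_{j\le n}Y_j^*Y_j$
belongs to $\cJ$, so it is not invertible. Thus there are unit vectors $v$ making
$\|E^\perp v\|^2+\sum_{j\le n}\|Y_jv\|^2$ as small as we please. Such vectors
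are close to $\ran E$, so by density we can choose $k_n>g(k_{n-1})$ and a unit
vector $u_n\in\cH[g(k_{n-1}),k_n)$ with
\[
  \|Y_ju_n\|<2^{-n}\qquad(j\le n).
\]
Let $V$ be the shift along $(u_n)$, and put $s_m:=u_1+\cdots+u_m$. The set
\[
  \{Y\in\bh : \sup_m\|Ys_m\|<\infty\}
\]
is a left ideal, and it is proper because $\|s_m\|=\sqrt m$. It contains each
$Y_j$ because $\sum_n\|Y_ju_n\|<\infty$. It contains $I-V$ because $(I-V)s_m$
telescopes, to $u_m$ if $\cI=\cI_N^-$ and to $u_1-u_{m+1}$ if $\cI=\cI_N^+$.
\end{proof}

\begin{theorem}\label{main-thm}
Suppose that the Continuum Hypothesis holds, or just that $\fd=\aleph_1$. Then
every diagonal ideal of every nest algebra on $\cH$ is primitive.
\end{theorem}

\begin{proof}
Atoms were dealt with in Section~\ref{prelim-sect}, so consider a limit ideal
$\cI$. Choose $g_\alpha\in\cG$ ($\alpha<\omega_1$) so that each $g\in\cG$ lies
below some $g_\alpha$. (Under the Continuum Hypothesis, simply list $\cG$.) The
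$E_k^\perp$ generate a proper left ideal of $\bh$, since each of its elements
vanishes on some $\ran E_k$. By recursion on $\alpha<\omega_1$, use
Lemma~\ref{extend-lemma} to adjoin a generator $I-V_\alpha$, where $V_\alpha$ is
a $g_\alpha$-shift, keeping the left ideal proper. Only countably many
generators precede any stage, and properness survives at limits, including
$\omega_1$, because a union of ideals omitting $I$ omits $I$. Intersecting the
final left ideal with $\tn$ and applying Zorn's Lemma, we obtain a maximal left
ideal $\cL$ of $\tn$ which contains every $E_k^\perp$ and every $I-V_\alpha$.
Let $\cP$ be the largest two-sided ideal of $\tn$ inside $\cL$. It is primitive,
and we claim that it equals $\cI$.

Suppose $X\in\cP\setminus\cI$. Take $g$ from Lemma~\ref{factor-lemma} and
$\alpha$ with $g\le g_\alpha$. Then $\|V_\alpha-AXB\|<1$ for some $A,B\in\tn$,
and yet
\[
  I-(V_\alpha-AXB)=(I-V_\alpha)+AXB\in\cL,
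\]
contrary to Remark~\ref{algebra-remark}. Thus $\cP\subseteq\cI$.

Suppose $\cI\not\subseteq\cL$. By maximality, $I-X\in\cL$ for some $X\in\cI$.
Take $k$ with $\|E_kXE_k\|<1$. Since $(XE_k)^{n+1}=X(E_kXE_k)^n$ for $n\ge1$,
the spectral radius of $XE_k$ is less than $1$, and yet
\[
  I-XE_k=(I-X)+XE_k^\perp\in\cL,
\]
again contrary to Remark~\ref{algebra-remark}. Thus $\cI\subseteq\cL$, and so
$\cI\subseteq\cP$.
\end{proof}

The right-handed version follows just as in \cite[Corollary 3.8]{OrrPrim}.

\begin{corollary}
If $\fd=\aleph_1$ then each diagonal ideal is also the annihilator of a simple
right module.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main-thm} to the nest $\{M^\perp:M\in\cN\}$, whose algebra is
$\tn^*$ and whose diagonal ideals are the adjoints of those of $\tn$.
\end{proof}

\section{The diagonal ideals need not be primitive}\label{not-primitive-sect}

We now show that Theorem~\ref{main-thm} becomes unprovable if its hypothesis is
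dropped. The principles we use belong to the theory of near coherence of
filters, which Blass \cite{BlassNCF} applied to the ideals of $\bh$.

Filters will be proper filters on $\NN$ containing the cofinite sets. If $\cF$ is
a filter and $h:\NN\to\NN$ is finite-to-one, then
$h(\cF):=\{\sigma:h^{-1}(\sigma)\in\cF\}$ is a filter, and is an ultrafilter if
$\cF$ is. The \emph{Filter Dichotomy} asserts that for every filter $\cF$ there
is a finite-to-one $h$ such that $h(\cF)$ is either an ultrafilter or the filter
of cofinite sets. The inequality $\fu<\fd$ asserts that some ultrafilter has a
base of fewer than $\fd$ sets. Both statements hold in Miller's model, and so we
have the following.

\begin{theorem}[\cite{BlassLaflamme}; see also
{\cite[Sections 9 and 11]{BlassHandbook}}]\label{consistency-thm}
If ZFC is consistent, then so is ZFC together with the Filter Dichotomy and
$\fu<\fd$.
\end{theorem}

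Keep the limit ideal $\cI$ and the notation of Section~\ref{prelim-sect}. For
$\sigma\subseteq\NN$ let $P_\sigma:=\sum_{k\in\sigma}(E_k-E_{k+1})$. This is a
projection in $\tn$, and it lies in $\cI$ if $\sigma$ is finite. Note that if
$Z\in\tn$ fixes a non-zero element of a module, then $I-Z$ is not invertible and
so $\|Z\|\ge1$.

The next lemma is related to \cite[Proposition 4.18]{OrrPrim}. Its use of an
almost disjoint family is modelled on the standard proof that the sets of full
measure for a finitely additive measure form a non-meagre filter
\cite[Proposition 1.1]{BMMS}.

\begin{lemma}\label{ultrafilter-lemma}
Assume the Filter Dichotomy and $\fu<\fd$. Let $\xi$ be a non-zero element of a
simple left $\tn$-module annihilated by $\cI$. Then there are a finite-to-one
$h:\NN\to\NN$ and an ultrafilter $\cU$, with a base of fewer than $\fd$ sets,
such that the projections $Q_\sigma:=P_{h^{-1}(\sigma)}$ satisfy
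$Q_\sigma\xi=\xi$ for all $\sigma\in\cU$.
\end{lemma}

\begin{proof}
Since $P_{\sigma\cap\tau}=P_\sigma P_\tau$ and $E_k\xi=\xi$ for all $k$, the
family $\cF:=\{\sigma:P_\sigma\xi=\xi\}$ is a filter. Let $\cW$ be an
ultrafilter with a base of fewer than $\fd$ sets. Apply the Filter Dichotomy to
$\cF\cap\cW$ to obtain $h$, and put $\cU:=h(\cF\cap\cW)=h(\cF)\cap h(\cW)$. If
$\cU$ is an ultrafilter then it equals $h(\cW)$, so the images under $h$ of the
basic sets of $\cW$ form a base for it, and we are done.

Suppose instead that $\cU$ is the cofinite filter. Take an uncountable family of
infinite subsets of $\NN$ with finite pairwise intersections. At most one of
them is in $h(\cW)$. For any other member $\sigma$ we have
$\sigma^c\in h(\cW)\setminus\cU$, so $\sigma^c\notin h(\cF)$ and
$Q_\sigma\xi=\xi-Q_{\sigma^c}\xi\ne0$. By simplicity $C_\sigma Q_\sigma\xi=\xi$
for some $C_\sigma\in\tn$. As the family is uncountable, we obtain a constant
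$c$, distinct members $\sigma_1,\sigma_2,\ldots$, and $C_i\in\tn$ with
$\|C_i\|\le c$ and $C_iQ_{\sigma_i}\xi=\xi$. Deleting a finite set from
$\sigma_i$ does not change $Q_{\sigma_i}\xi$, so we may make the $\sigma_i$
disjoint. Then $Z:=n^{-1}\sum_{i=1}^nC_iQ_{\sigma_i}$ fixes $\xi$, while
\[
  \|Z\|^2=\|ZZ^*\|=n^{-2}\Big\|\sum_{i=1}^nC_iQ_{\sigma_i}C_i^*\Big\|\le c^2/n.
\]
For $n>c^2$ this is a contradiction.
\end{proof}

An ultrafilter with so small a base contains no very sparse sets, that is, it
is not rapid. We combine this well-known fact with a rounding argument familiar
from discrepancy theory (compare \cite{BeckFiala}).

\begin{lemma}\label{paving-lemma}
Let $\cU$ be an ultrafilter with a base of fewer than $\fd$ sets. There are
integers $1=t_0<t_1<\cdots$ with the following property. If $T_1,T_2,\ldots$ are
positive operators on $\ell^2(\NN)$ with bounded partial sums, and $T_m$ is
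supported on the first $n$ coordinates whenever $m<t_n$, then
\[
  \inf_{\sigma\in\cU}\Big\|\sum_{m\in\sigma}T_m\Big\|=0.
\]
\end{lemma}

\begin{proof}
For each basic set $\tau$ let $f_\tau(n)$ be the $(n^3+1)$th element of $\tau$.
There are fewer than $\fd$ of these functions, so some sequence $(t_n)_{n\ge1}$
lies below none of them, and we may enlarge it so that $1<t_1<t_2<\cdots$. Thus
each $\rho\in\cU$ satisfies $|\rho\cap[1,t_n)|>n^3$ for some $n$.

Fix $\sigma\in\cU$ and let $\sigma_n:=\sigma\cap[t_{n-1},t_n)$. For each $n$
choose an extreme point $(\theta_m)_{m\in\sigma_n}$ of the non-empty compact
convex set
\[
  \Big\{\theta\in[-1,1]^{\sigma_n} : \sum_{m\in\sigma_n}\theta_mT_m=0\Big\}.
\]
By extremality, the $T_m$ with $m\in\sigma_n$ and $|\theta_m|<1$ are linearly
independent over the reals. They are selfadjoint $n\times n$ matrices, so there
are at most $n^2$ of them. Hence $\rho:=\{m\in\sigma:|\theta_m|<1\}$ has at most
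$n^3$ elements below $t_n$ for every $n$, and $\rho\notin\cU$. It follows that
one of the sets $\sigma^\pm:=\{m\in\sigma:\theta_m=\pm1\}$ is in $\cU$. But
\[
  0\le\sum_{m\in\sigma^\pm}T_m
   \le\sum_{n=1}^\infty\sum_{m\in\sigma_n}\frac{1\pm\theta_m}{2}\,T_m
   =\frac12\sum_{m\in\sigma}T_m.
\]
So the norm can always be halved within $\cU$, and the infimum is $0$.
\end{proof}

\begin{theorem}\label{not-primitive-thm}
Assume the Filter Dichotomy and $\fu<\fd$. Then no limit ideal of a nest algebra
on $\cH$ is primitive.
\end{theorem}

\begin{proof}
Suppose $\cI$ is the annihilator of a simple module $\cM$, and fix a non-zero
$\xi\in\cM$. Take $h$, $\cU$ and $Q_\sigma$ from Lemma~\ref{ultrafilter-lemma},
and $(t_n)$ from Lemma~\ref{paving-lemma}. Choose $l_1<l_2<\cdots$ so that
$h(k)\ge t_n$ for all $k\ge l_n$. Then
\begin{equation}\label{early-equ}
  Q_{\{m\}}\le E_1-E_{l_n}\qquad(m<t_n).
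\end{equation}
Let $X=\sum_na_nb_n^*$ be the shift along a sequence of unit vectors
$u_n\in\cH[l_n,l_{n+1})$. Since $a_n,b_n\in\ran E_{l_n}$ and $Xb_n=a_n$, we have
$X\notin\cI$. Thus $X\cM\ne0$ and, by simplicity, $AXB\xi=\xi$ for some
$A,B\in\tn$. Consequently $Q_\sigma AXBQ_\sigma$ fixes $\xi$, and
\begin{equation}\label{large-equ}
  \|Q_\sigma AXBQ_\sigma\|\ge1\qquad(\sigma\in\cU).
\end{equation}

If $\cI=\cI_N^-$ put $v_n:=B^*b_n$, which lies in $\ran N_{l_n}^\perp$. If
$\cI=\cI_N^+$ put $v_n:=Aa_n$, which lies in $\ran N_{l_n}$. In either case
$(E_1-E_{l_n})v_n=0$, so \eqref{early-equ} gives $Q_{\{m\}}v_j=0$ whenever
$m<t_n$ and $j\ge n$. Let $R:\ell^2(\NN)\to\cH$ be the bounded operator taking
the $n$th basis vector to $v_n$. Lemma~\ref{paving-lemma} now applies to
$T_m:=R^*Q_{\{m\}}R$, and shows that $\inf_{\sigma\in\cU}\|Q_\sigma R\|=0$.

In the first case $XB=\sum_na_nv_n^*$, so that
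$\|XBQ_\sigma\|=\|Q_\sigma R\|$. In the second $AX=\sum_nv_nb_n^*$, so that
$\|Q_\sigma AX\|=\|Q_\sigma R\|$. Either way we have contradicted
\eqref{large-equ}.
\end{proof}

Theorems~\ref{main-thm}, \ref{consistency-thm} and~\ref{not-primitive-thm},
together with the consistency of the Continuum Hypothesis, settle the status of
Lance's question, already for the algebra of Example~\ref{tnn-example}.

\begin{corollary}
If ZFC is consistent, then it neither proves nor refutes that the compact
operators in $\tnn$ form a primitive ideal of $\tnn$. The same is true of the
statement that all diagonal ideals of nest algebras on $\cH$ are primitive.
\end{corollary}

\end{document}
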